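\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\h}{\mathfrak h}
\newcommand{\hR}{\mathfrak h_{\mathbb R}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\rank}{rank}

\title[A Schur product theorem for Hecke algebras]{A Schur product theorem\\ for Hecke algebras with real parameters}
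\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hecke algebra of a Coxeter group exists for every real parameter $q$, whereas a group or building behind it exists only for special $q$. We prove that the pointwise product of two positive definite functions on the Hecke algebra is positive definite for every real $q\geq1$. This holds for every Coxeter group without a parabolic subgroup of type $H_3$, so for all finite, affine and Kac--Moody Weyl groups. For type $B_n$, $n\geq5$, with two parameters $p,q$, the same statement holds if and only if $q=1\leq p$, or $q>1$ and $p=q^e$ with $e\in\{0,\frac12,1,\frac32,2\}$. These are exactly the exponents of the finite classical groups. The main step shows, by means of the Gelfond--Schneider theorem, that the signature of the Krein form does not depend on $q>1$.
\end{abstract}

\maketitle

\section{Introduction}

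The bi-invariant functions on a finite group can be multiplied in two ways, and each product preserves a positive cone. Convolution preserves the non-negative functions. The pointwise product preserves the positive definite functions, by Schur's theorem. For a Gelfand pair the first fact gives a positive product formula for the spherical functions, and the second gives a positive dual product formula. In the theory of association schemes the second fact is known as the Krein condition, see \cite[\S2.3]{BCN} and, for the non-commutative case, Hobart \cite{Hob}.

For a finite group of Lie type and its Borel subgroup the convolution algebra is a Hecke algebra, in which the order of the field can be replaced by any real number. Koelink \cite{Koe} showed that the zonal spherical functions survive this replacement in type $B_n$. They are $q$-Krawtchouk polynomials with two free parameters $p,q$. They contain Stanton's spherical functions on the finite classical groups \cite{Sta} and the characters of the hypergroups of Dunkl and Ramirez \cite{DR}. This raises the question whether the two kinds of positivity survive as well.

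For convolution this is immediate from the defining relations when the parameters are at least $1$, cf.\ Parkinson \cite[\S7]{Par}. For the pointwise product it is not. The usual proofs take a tensor product of group representations, or an entrywise product of matrices indexed by a set, and for real $q$ there is neither a group nor a set. Voit \cite{Voi} extends the second proof to generalised association schemes, which still need an underlying space. Right-angled Hecke algebras can be treated as graph products, see Atkinson \cite{Atk} and Caspers \cite{Cas}, but this does not reach the symmetric group $S_3$. Moreover, the statement can be false. In type $B_2$ with $q>1$ it forces $p\leq q^2$, which is Higman's inequality for generalised quadrangles \cite{Hig}.

We prove that for equal parameters Schur's theorem holds for all real $q\geq1$, in a completely positive form, for every Coxeter group without a parabolic subgroup of type $H_3$ (Theorem \ref{main}). For the two-parameter algebra of \cite{Koe} with $n\geq5$ we find all parameters for which it holds (Theorem \ref{typeB}). The answer consists of the Dunkl--Ramirez line $q=1$ and the five curves $p=q^e$ that pass through the finite classical groups. So positivity determines the exponent $e$, but puts no arithmetic condition on $q$. As consequences we obtain positive dual product formulas for spherical functions and completely positive multipliers on Hecke von Neumann algebras. The types $H_3$ and $H_4$ are left open.

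The reason that positivity extends from prime powers to real $q$ is a rigidity phenomenon. For a finite Coxeter group the problem is the positivity of one self-adjoint element $\cK$, whose entries are algebraic functions of $q$. Its rank is also an invariant of a differential equation, which depends algebraically on $c=i\log q/\pi$. The rank can therefore drop only where $q$ and $c$ are both algebraic, and by the Gelfond--Schneider theorem this does not happen for $q>1$. Hence no eigenvalue of $\cK$ can change sign, and it is enough to know a group over the field with two elements. This use of transcendence is borrowed from the work of Simpson \cite{Sim} and of Budur and Wang \cite{BW} on cohomology jump loci.

In \S2 we introduce $\cK$ and treat the group case and the dihedral case. In \S3 its rank is expressed in terms of intersection cohomology, and in \S4 we show that the rank is independent of $q$. Infinite Coxeter groups are reduced to finite ones in \S5. The main theorems and their consequences are in \S6.

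\smallskip\noindent\emph{Notation.} Throughout, $(W,S)$ is a Coxeter system with $S$ finite, length function $\ell$ and Bruhat order $\leq$. The subgroup generated by $J\subset S$ is $W_J$. A representation is a unital $*$-representation on a Hilbert space. We put $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$.

\section{Positive definite functions and the Krein element}

Fix $q_s>0$ for $s\in S$, equal for conjugate generators. The Hecke algebra $\cH$ is the complex algebra with basis $T_w$, $w\in W$, and relations
\[
T_sT_w=T_{sw}\quad\text{if }\ell(sw)>\ell(w),\qquad T_s^2=(q_s-1)T_s+q_s .
\]
It is a $*$-algebra with $T_w^*=T_{w^{-1}}$. The subalgebra belonging to $W_J$ is $\cH_J$. The index representation $\iota$ maps $T_s$ to $q_s$, and we put
\[
q_w=\iota(T_w),\qquad A_w=q_w^{-1}T_w .
\]
The linear form $\tau(T_w)=\delta_{w,1}$ is a trace with $\tau(T_x^*T_y)=\delta_{x,y}q_x$. Let $\lambda$ be the left regular representation for the inner product $\langle h,h'\rangle=\tau(h'^*h)$. It is faithful, so for finite $W$ the algebra $\cH$ is a finite-dimensional $C^*$-algebra.

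We identify a function $\phi\colon W\to\C$ with the linear form $A_w\mapsto\phi(w)$, so that $\iota$ is the constant function $1$. The function is \emph{positive definite} if $\phi(h^*h)\geq0$ for all $h\in\cH$. Since $\cH$ is generated by self-adjoint idempotents, the GNS construction gives bounded operators. So the positive definite functions are the coefficients $\phi(w)=\langle\rho(A_w)\xi,\xi\rangle$ of representations.

For representations $\rho_1,\rho_2$ in $V_1,V_2$ put $V=V_1\otimes V_2$, and define a linear map $\Phi$ on $\cH$ by $\Phi(A_w)=\rho_1(A_w)\otimes\rho_2(A_w)$. In general $\Phi$ is not a representation. It defines a Hermitian form on $\cH\otimes V$ by
\begin{equation}\label{form}
[h\otimes\xi,\,h'\otimes\xi']=\langle\Phi(h'^*h)\xi,\xi'\rangle .
\end{equation}

\begin{definition}
$\cH$ has the \emph{Schur property} if $\Phi$ is completely positive, i.e.\ \eqref{form} is positive semidefinite, for all $\rho_1,\rho_2$.
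\end{definition}

Taking $\xi=\xi'=\xi_1\otimes\xi_2$ shows that the positive definite functions are then closed under pointwise multiplication. For finite $W$ we define the self-adjoint \emph{Krein element}
\begin{equation}\label{Krein}
\cK=\sum_{w\in W}q_w\,A_w\otimes A_w\otimes A_w\in\cH^{\otimes3}.
\end{equation}

\begin{proposition}\label{KreinSchur}
For finite $W$ the Schur property holds if and only if $\cK\geq0$.
\end{proposition}

\begin{proof}
The coefficient of $A_w$ in $A_y^*A_x$ is $q_w\tau(A_w^*A_y^*A_x)$. It is real, so it equals $q_w\tau(A_yA_wA_x^*)=q_w\langle\lambda(A_w)A_x^*,A_y^*\rangle$. Hence
\begin{equation}\label{Gram}
[A_x\otimes\xi,\,A_y\otimes\xi']=\bigl\langle(\rho_1\otimes\rho_2\otimes\lambda)(\cK)\,(\xi\otimes A_x^*),\ \xi'\otimes A_y^*\bigr\rangle .
\end{equation}
So $\cK\geq0$ implies the Schur property. For the converse take $\rho_1=\rho_2=\lambda$.
\end{proof}

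Let $G$ be a finite group with subgroup $B$, and put $e_B=|B|^{-1}\sum_{b\in B}b$. We say that $\cH$ \emph{comes from} $(G,B)$ if there are double coset representatives $\dot w$, $w\in W$, with $|B\dot wB|=q_w|B|$, such that $A_w\mapsto e_B\dot we_B$ is a $*$-isomorphism onto $e_B\C[G]e_B$. The standard example is a finite group of Lie type with its Borel subgroup, see \cite[Ch.~10]{Car}.

\begin{proposition}\label{group}
If $\cH$ comes from $(G,B)$, then $\cK\geq0$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{compress}
\cK=\frac{|G|}{|B|}\;e_B^{\otimes3}\Bigl(\frac1{|G|}\sum_{g\in G}g\otimes g\otimes g\Bigr)e_B^{\otimes3},
\end{equation}
and the middle factor is a self-adjoint idempotent.
\end{proof}

Most dihedral groups do not occur in this way. For them we use the continuity argument of Bo\.zejko and Speicher \cite[\S2]{BS}.

\begin{proposition}\label{dihedral}
If $W$ is dihedral of order $2m$ with $S=\{s,t\}$ and $q_s=q_t=q\geq1$, then $\cK\geq0$.
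\end{proposition}

\begin{proof}
We show that $\cK$ is positive in $\rho_1\otimes\rho_2\otimes\rho_3$ for irreducible $\rho_i$. If $\rho_1=\iota$, then $\Phi=\rho_2$ is a representation, so \eqref{form} is positive semidefinite and we can use \eqref{Gram}. Since $\cK$ is symmetric in its three factors, we may now assume that no $\rho_i$ equals $\iota$.

Let $w_0$ be the longest element. We claim that $\|\rho_i(T_{w_0})\|\leq q^{m/2}$. This is clear in dimension one. Otherwise $\rho_i$ has dimension two, and $T_s$, $T_t$ both have eigenvalues $q,-1$. Then $\rho_i(T_{w_0})$ is self-adjoint with determinant $\pm q^m$, and its square is scalar because $T_{w_0}^2$ is central. This proves the claim.

Let $X_w$ be the image of $q_wA_w^{\otimes3}=q_w^{-2}T_w^{\otimes3}$. Then $\|X_{w_0}\|\leq1$, and the eigenvalues of $X_s$, $X_t$ lie in $\{q,-1,q^{-1},-q^{-2}\}$. For $0\leq r<1$ put $Q(r)=\sum_wr^{\ell(w)}X_w$. The operator $1+rX_s$ is invertible, and $Q(r)(1+rX_s)^{-1}$ is the part of the sum with $ws>w$. The same holds for $t$. Every $w\neq1,w_0$ satisfies exactly one of $ws>w$, $wt>w$. Hence
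\[
Q(r)\bigl((1+rX_s)^{-1}+(1+rX_t)^{-1}-1\bigr)=1-r^mX_{w_0}.
\]
So the self-adjoint operator $Q(r)$ is invertible for $0\leq r<1$. Since $Q(0)=1$, it is positive. Now let $r\uparrow1$.
\end{proof}

\section{Monodromy sums and intersection cohomology}

In this section $W$ is finite and $n=|S|$. Let $\hR$ be the reflection representation and $\h$ its complexification. Let $j\colon U\to\h$ be the inclusion of the complement of the reflecting hyperplanes. Fix a point $x_0$ in the open fundamental chamber $C_0\subset\hR$. For every open chamber $C$ the tubes $\hR+iC$ and $C+i\hR$ are convex subsets of $U$.

Let $\cL$ be a $W$-equivariant local system on $U$ of finite rank. Define an operator $X_w$ on the stalk $\cL_{x_0}$ as follows. First apply $w$. Then continue from $wx_0$ to $x_0$ along a path which, apart from its end points, lies in $\hR+iwC_0$. This is the monodromy of the standard lift of $w$ to the braid group, and
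\begin{equation}\label{mult}
X_{ws}=X_wX_s\qquad\text{if }\ell(ws)>\ell(w).
\end{equation}
Indeed, the real part of the path for $ws$ can be taken to run from $wsx_0$ to $wx_0$ and then straight to $x_0$. On the second piece it avoids the only wall between $wsC_0$ and $wC_0$. There the imaginary part can be moved from $wsC_0$ to $wC_0$ without leaving $U$.

For $J\subset S$ choose a point $x_J\in\overline{C_0}$ with stabiliser $W_J$, and let $i_J$ be its inclusion in $\h$. Let $\IC(\cL)$ be the intermediate extension of $\cL[n]$ to $\h$. We write $\chi$ for the Euler characteristic.

\begin{proposition}\label{rankIC}
We have
\begin{equation}\label{rankformula}
\rank\sum_{w\in W}X_w=\sum_{J\subset S}(-1)^{n-|J|}\,\chi\Bigl(\bigl(i_J^!\,\IC(\cL)\otimes\sgn\bigr)^{W_J}\Bigr).
\end{equation}
\end{proposition}

\begin{remark}
The link between such sums and intermediate extensions is not new. It goes back to Varchenko's bilinear form \cite{Var} and to \cite{BFS}. For the symmetric group it underlies the description of Nichols algebras by Kapranov and Schechtman \cite{KS2}. We include a proof of the version we need.
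\end{remark}

\begin{proof}[Proof of Proposition \ref{rankIC}]
For a perverse sheaf $\cF$ on $\h$ that is smooth along the strata of the arrangement, put $E(\cF)=R\Gamma_{\hR}(\h,\cF)$. By Kapranov and Schechtman \cite[Prop.~4.9(a)]{KS1} the restriction of $\cF$ with supports in $\hR$ is a single sheaf in degree $0$, constructible for the decomposition into faces. Its global cohomology is its stalk at the origin. So $E$ is an exact functor to vector spaces. As $j$ is affine, $\IC(\cL)$ is the image of the morphism of perverse sheaves $j_!\cL[n]\to Rj_*\cL[n]$. Hence $E(\IC(\cL))$ is the image of
\[
\gamma\colon E(j_!\cL[n])\longrightarrow E(Rj_*\cL[n]).
\]

We compute $\gamma$ by taking direct images under $\operatorname{Im}\colon\h\to\hR$. Supports in $\hR$ then become supports in $\{0\}$. For a complex that is constructible for the faces, this gives the same cohomology as compact supports.

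Over a chamber $C$ the complex $R\operatorname{Im}_*j_!\cL$ is the constant sheaf with value $\cL(\hR+iC)$. Let $y$ lie on a wall and let $O$ be a small ball around $y$. The tube $\hR+iO$ meets only hyperplanes through $iy$, so shrinking it towards $iy$ preserves the strata. Its cohomology is therefore the stalk of $j_!\cL$ at $iy$, which is zero. Thus
\[
E(j_!\cL[n])=\bigoplus_C\cL(\hR+iC)\otimes H^n_c(C).
\]
By excision $E(Rj_*\cL[n])$ is the sum over the chambers $D$ of $R\Gamma_D(D+i\hR,\cL[n])$. The direct image of $\cL|_{D+i\hR}$ is a constant sheaf on $\hR$, so
\[
E(Rj_*\cL[n])=\bigoplus_D\cL(D+i\hR)\otimes H^n_c(\hR).
\]
The component of $\gamma$ from $C$ to $D$ is induced by restriction to $D+i\hR$. So it is continuation through $D+iC$, tensored with the natural isomorphism $H_c^n(C)\to H_c^n(\hR)$.

The group $W$ acts on $H^n_c(\hR)$ by $\sgn$ and permutes the chambers simply transitively. After tensoring with $\sgn$, the invariants in the source of $\gamma$ are the families $(w\xi)_{w\in W}$ with $\xi\in\cL(\hR+iC_0)=\cL_{x_0}$. An invariant in the target is determined by its component at $D=C_0$. For the image of $(w\xi)_w$ this component is $\sum_wX_w\xi$. Hence
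\[
\rank\sum_wX_w=\dim\bigl(E(\IC(\cL))\otimes\sgn\bigr)^W .
\]

The right hand side is an Euler characteristic, and we compute it by filtering $\hR$ by faces. A face $F$ containing the point $x$ contributes $i_x^!\IC(\cL)[\dim F]$. This is compatible with the stabiliser of $F$, which fixes $F$ pointwise. The $W$-orbits of faces are represented by the faces through the $x_J$, of dimension $n-|J|$. Frobenius reciprocity now gives \eqref{rankformula}.
\end{proof}

\section{Independence of the parameter}

Let $W$ still be finite. Fix integers $L(s)\geq0$, equal for conjugate generators. We write $\cH_v$ and $\cK_v$ for the Hecke algebra and Krein element with $q_s=v^{L(s)}$, $v\geq1$. The $\cH_v$ form a continuous family of semisimple algebras, so their primitive central idempotents depend continuously on $v$. In this way each irreducible representation $\sigma$ of $W$ determines an irreducible representation $\sigma_v$ of $\cH_v$. The traces of these idempotents in a continuous family of modules are integers, so the multiplicities in such a family are constant.

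\begin{theorem}\label{rigid}
Let $\sigma^1,\sigma^2,\sigma^3$ be irreducible representations of $W$. The numbers of positive, negative and zero eigenvalues of $\cK_v$ in $\sigma_v^1\otimes\sigma_v^2\otimes\sigma_v^3$ do not depend on $v>1$. In particular, if $\cK_v\geq0$ for one $v>1$, then $\cK_v\geq0$ for all $v\geq1$.
\end{theorem}

\begin{proof}
Let $r(v)$ be the rank of $\lambda^{\otimes3}(\cK_v)$. We first realise this operator as a monodromy sum. For a positive root $\alpha$ put $f_\alpha=\frac12(1-s_\alpha)$, and let $L_\alpha=L(s)$ if $s_\alpha$ is conjugate to $s\in S$. For $c\in\C$ consider the connections
\[
\nabla'_c=d-c\sum_{\alpha>0}L_\alpha f_\alpha\frac{d\alpha}{\alpha},\qquad
\nabla''_c=d+c\sum_{\alpha>0}L_\alpha\frac{d\alpha}{\alpha}
\]
on the trivial bundles over $U$ whose fibres are the regular and the trivial representation of $W$. They are flat and $W$-equivariant, and have regular singularities. The first is the Knizhnik--Zamolodchikov connection of $W$. Its monodromy operators satisfy
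\[
(X'_s-1)\bigl(X'_s+e^{\pi icL(s)}\bigr)=0,
\]
see \cite[\S4]{BMR}. The second has the flat section $\prod_{\alpha>0}\alpha^{-cL_\alpha}$. Along the path defining $X_s$ the argument of the simple root for $s$ increases by $\pi$, so $X''_s=e^{-\pi icL(s)}$.

Now take
\begin{equation}\label{cv}
c=c(v)=\frac{i\log v}{\pi},\qquad\text{so that}\quad e^{\pi ic}=v^{-1}.
\end{equation}
Then $X''_s=q_s$, and $A_s\mapsto X'_s$ defines an $\cH_v$-module. This module depends continuously on $v$ and is the regular module for $v=1$, so it is isomorphic to the regular module for all $v$. Let $\cL_c$ be the local system of flat sections of
\[
\nabla_c=\nabla'_c\otimes\nabla'_c\otimes\nabla'_c\otimes\nabla''_c .
\]
By \eqref{mult} the operator $\sum_wX_w$ of $\cL_{c(v)}$ is similar to $\lambda^{\otimes3}(\cK_v)$. So $r(v)=N(c(v))$, where $N(c)$ denotes the right hand side of \eqref{rankformula} for $\cL_c$.

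Next we show that $N(c)$ has the same value for all transcendental $c$. Let $\mathcal M_c$ be the minimal extension of $\nabla_c$ to an algebraic $\mathcal D$-module on $\h$. This is the unique holonomic extension without non-zero submodules or quotients supported on the hyperplanes. Under the Riemann--Hilbert correspondence $\mathcal M_c$ goes to $\IC(\cL_c)$, and its derived fibre at $x_J$ goes to $i_J^!\IC(\cL_c)$ up to a fixed shift, see \cite[\S3.4, Ch.~7, \S8.2]{HTT}. These identifications are functorial, so they respect the action of $W_J$.

The roots and the action of $W$ are defined over $\overline\Q$, and we may choose the $x_J$ with algebraic coordinates. Let $g$ be a field automorphism of $\C$ over $\overline\Q$. Twisting by $g$ takes $\nabla_c$ to $\nabla_{g(c)}$, and hence $\mathcal M_c$ to $\mathcal M_{g(c)}$. It gives $W_J$-equivariant semilinear isomorphisms between the cohomology groups of their derived fibres at $x_J$. So $N(c)=N(g(c))$. Any two transcendental numbers are related by such a $g$, which proves the assertion.

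The Gelfond--Schneider theorem \cite[Ch.~2]{Bak} implies that $e^{\pi ic}$ is transcendental whenever $c$ is algebraic and not rational. If $v>1$ is algebraic, then $c(v)$ is not real and $e^{\pi ic(v)}$ is algebraic. So $c(v)$ is transcendental. Consequently $r(v)$ has the same value for all algebraic $v>1$.

On the other hand, in the basis $T_x\otimes T_y\otimes T_z$ the matrix of $\lambda^{\otimes3}(\cK_v)$ has entries in $\Q[v,v^{-1}]$. So $r(v)$ equals the generic rank except at finitely many points, all of them algebraic. By the previous paragraph there are no exceptions with $v>1$.

The rank in each $\sigma_v^1\otimes\sigma_v^2\otimes\sigma_v^3$ is lower semicontinuous in $v$, and $r(v)$ is a sum of these ranks with fixed positive multiplicities. So each of them is constant for $v>1$. In a continuous family of self-adjoint operators of constant rank the signature is constant. The case $v=1$ of the last statement follows by continuity.
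\end{proof}

The constancy of the rank also says something in the group case.

\begin{corollary}\label{Kron}
Suppose that $\cH_v$ comes from $(G,B)$, for instance from a finite group of Lie type over a field of any order. Let $\pi^i$ be the irreducible representation of $G$ whose $B$-fixed vectors afford $\sigma_v^i$. Then
\[
\dim(\pi^1\otimes\pi^2\otimes\pi^3)^G\geq\dim(\sigma^1\otimes\sigma^2\otimes\sigma^3)^W .
\]
\end{corollary}

\begin{proof}
By \eqref{compress} the left hand side is at least the rank of $\cK_v$ in $\sigma_v^1\otimes\sigma_v^2\otimes\sigma_v^3$. By Theorem \ref{rigid} and semicontinuity this is at least the rank at $v=1$, which is the right hand side.
\end{proof}

\begin{remark}
(i) For $GL_n$ Corollary \ref{Kron} is due to Letellier \cite{Let}, who uses quiver varieties.

(ii) The rigidity is not visible in individual matrix elements. Take the two-dimensional representation for $W=S_3$ with parameter $q$. Let $\xi_1,\xi_2$ be unit vectors fixed by the two generators $A_s$, with $\langle\xi_1,\xi_2\rangle>0$. The matrix $\langle\cK\,\xi_i^{\otimes3},\xi_j^{\otimes3}\rangle$ is a positive multiple of
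\[
\begin{pmatrix}q^{1/2}(q^2+q-1)&q^2-q-1\\ q^2-q-1&q^{1/2}(q^2+q-1)\end{pmatrix}.
\]
The off-diagonal entry changes sign at the golden ratio. The eigenvalues $(q^{3/2}\mp1)(q\pm q^{1/2}+1)$ vanish only at roots of unity.
\end{remark}

\section{Infinite Coxeter groups}

We now let $W$ be arbitrary and prove positivity of \eqref{form} by orthogonalisation. For this the elements of $W$ have to be added in suitable blocks. Let $R=zW_J$ be a coset, with $z$ of minimal length. For $y\in W$ write $z^{-1}y=ud$ with $u\in W_J$ and $d$ of minimal length in $W_Jd$, and put $\pr_R(y)=zu$.

\begin{lemma}\label{shell}
There is a sequence $R_1,R_2,\ldots$ of cosets of finite subgroups $W_J$, with union $W$, such that the sets $Z_0=\emptyset$, $Z_k=R_1\cup\dots\cup R_k$ satisfy
\begin{enumerate}
\item[(i)] if $w\in Z_k$ and $y\leq w$, then $y\in Z_k$;
\item[(ii)] $\pr_{R_k}(Z_{k-1})\subset Z_{k-1}$.
\end{enumerate}
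\end{lemma}

\begin{proof}
We use the Davis complex $\Sigma$ with Moussong's CAT(0) metric, written $|xy|$, and recall its properties from \cite[Chs.~5, 7, 12]{Dav}. The group $W$ acts properly by isometries, with a compact fundamental chamber $\mathsf C$. The fixed set of a reflection $t$ is a wall. It is the intersection of two closed convex half-spaces, namely the unions of the chambers $w\mathsf C$ with $tw>w$ and with $tw<w$. The walls form a locally finite family, and each chamber is the intersection of the half-spaces containing it. For $x\in\Sigma$ the set $R(x)=\{w\mid x\in w\mathsf C\}$ is a coset $zW_J$ with $W_J$ finite. The walls through $x$ belong to the reflections in $zW_Jz^{-1}$, and none of them separates the chambers of $y$ and $\pr_{R(x)}(y)$.

Fix $o\in\mathsf C$ on no wall. Let $x(w)$ be the unique point of the convex set $w\mathsf C$ closest to $o$. List the distinct points among the $x(w)$ as $x_1,x_2,\ldots$ by increasing distance to $o$. Points at the same distance are listed by increasing minimal length in $R(x)$. This is possible since a ball meets only finitely many chambers.

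Put $R_k=R(x_k)$. If $w\in R_k$, then $x(w)=x_k$ or $|ox(w)|<|ox_k|$. Hence
\[
Z_k=\bigl\{w\mid x(w)\in\{x_1,\ldots,x_k\}\bigr\},
\]
and these sets exhaust $W$.

For (i) it suffices to take $y=tw<w$ with $t$ a reflection. The geodesic from $o$ to $x(w)$ meets the wall of $t$. Reflecting its last part gives
\[
|ox(y)|\leq|o\,tx(w)|\leq|ox(w)|.
\]
If the outer terms are equal, then $x(y)=tx(w)$. In that case either $x(y)=x(w)$, or $x(w)$ is not on the wall of $t$. If it is not on the wall, then $t$ shortens every element of $R(x(w))$, so $R(x(y))=tR(x(w))$ has smaller minimal length. In all cases $x(y)$ is listed no later than $x(w)$.

For (ii) let $y\in Z_{k-1}$ and $w=\pr_{R_k}(y)$. Then $x(y)\neq x_k$ and $|ox(y)|\leq|ox_k|$. Choose $x$ in the interior of the geodesic from $x_k$ to $x(y)$, so close to $x_k$ that every wall meeting $[x_k,x]$ contains $x_k$. The CAT(0) inequality gives $|ox|<|ox_k|$.

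Consider a half-space containing $w\mathsf C$. If its wall does not contain $x_k$, then the half-space contains $x$ by the choice of $x$. If its wall contains $x_k$, then the half-space also contains $y\mathsf C$, and so contains $x$ by convexity. Hence $x\in w\mathsf C$. So $|ox(w)|<|ox_k|$ and $w\in Z_{k-1}$.
\end{proof}

\begin{proposition}\label{local}
$\cH$ has the Schur property if and only if $\cH_J$ has it whenever $W_J$ is finite.
\end{proposition}

\begin{proof}
The restriction of $\lambda$ to $\cH_J$ contains the regular representation of $\cH_J$. So the condition is necessary, by \eqref{Gram}.

For the converse fix $\rho_1,\rho_2$. The algebra $\cH$ acts on the first factor of $\cH\otimes V$, and $[hm,m']=[m,h^*m']$. For $Z\subset W$ put $M(Z)=\sum_{w\in Z}T_w\otimes V$. We prove by induction that the form is positive semidefinite on $M(Z_k)$. Write $Z=Z_{k-1}$ and $R_k=zW_J$ with $z$ of minimal length, and put $I=\{u\in W_J\mid zu\in Z\}$.

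By assumption the form is positive semidefinite on $M(W_J)$. Let $N$ be the space of elements of $M(W_J)$ orthogonal to $M(I)$. We claim that
\begin{equation}\label{split}
M(W_J)=M(I)+N .
\end{equation}
The Gram operator on $M(W_J)\cong V^{|W_J|}$ is a positive matrix over the finite-dimensional $C^*$-algebra $\rho_1(\cH_J)\otimes\rho_2(\cH_J)$. So its $I\times I$ block has closed range. By positivity this range contains the range of the $I\times(W_J\setminus I)$ block, which gives \eqref{split}. Since $T_zM(I)\subset M(Z)$, it follows that $M(Z_k)=M(Z)+T_zN$.

Define a linear map $\Pi\colon\cH\otimes V\to M(W_J)$ by
\[
\Pi(T_{ud}\otimes\xi)=T_u\otimes\Phi(T_d)\xi,\qquad u\in W_J,\ \ d\text{ of minimal length in }W_Jd .
\]
For such $d$ and $h\in\cH_J$ we have $\Phi(hT_d)=\Phi(h)\Phi(T_d)$. Hence
\begin{equation}\label{Pi}
[m,\eta]=[\Pi m,\eta],\qquad m\in\cH\otimes V,\ \eta\in M(W_J).
\end{equation}
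By Lemma \ref{shell}(ii), $\Pi$ maps $T_{z^{-1}y}\otimes V$ into $M(I)$ for all $y\in Z$. Furthermore, multiplying out a reduced expression for $w$ shows that $T_z^*T_w$ is a linear combination of elements $T_{z^{-1}y}$ with $y\leq w$.

First apply this to $w\in Z$. Then all these $y$ lie in $Z$ by Lemma \ref{shell}(i). So $\Pi(T_z^*m)\in M(I)$ for $m\in M(Z)$, and \eqref{Pi} gives
\[
[m,T_z\eta]=[\Pi(T_z^*m),\eta]=0,\qquad m\in M(Z),\ \eta\in N .
\]
Next apply it to $w=zu$ with $u\in W_J$. Now $y\in Z\cup R_k$, and the terms with $y\notin R_k$ are again mapped into $M(I)$. For $y=zu'\in R_k$ the coefficient of $T_{u'}$ in $T_z^*T_{zu}$ is
\[
q_{u'}^{-1}\tau(T_{zu'}^*T_{zu})=\delta_{u,u'}\,q_z .
\]
Thus $\Pi(T_z^*T_z\eta)\in q_z\eta+M(I)$ for $\eta\in M(W_J)$. Altogether, for $m\in M(Z)$ and $\eta\in N$,
\[
[m+T_z\eta,\,m+T_z\eta]=[m,m]+q_z[\eta,\eta]\geq0 .\qedhere
\]
\end{proof}

\begin{remark}
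The use of projections to cosets was suggested by the consistent systems of idempotents of Meyer and Solleveld \cite{MS} on affine buildings. For right-angled $W$ Proposition \ref{local} is a statement about graph products of completely positive maps, cf.\ \cite{Atk}.
\end{remark}

\section{Products of positive definite functions and $q$-Krawtchouk polynomials}

\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system in which no $W_J$ is of type $H_3$, and let $q_s=q$ for all $s$, with $q\geq1$ real. Then $\cH$ has the Schur property. In particular, the pointwise product of two positive definite functions on $\cH$ is positive definite.
\end{theorem}

\begin{proof}
By Propositions \ref{local} and \ref{KreinSchur} it suffices to prove $\cK\geq0$ for finite $W$. The Krein element of a direct product is the tensor product of the Krein elements, so we may take $W$ irreducible. Since $H_4$ contains $H_3$, the group $W$ is then dihedral or a Weyl group. The dihedral case is Proposition \ref{dihedral}. For a Weyl group the algebra with $q=2$ comes from the Chevalley group over the field with two elements. So $\cK\geq0$ for $q=2$ by Proposition \ref{group}, and for all $q\geq1$ by Theorem \ref{rigid}.
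\end{proof}

We now return to the algebra of \cite{Koe}. Here $W$ is of type $B_n$. The generators $s_1,\ldots,s_{n-1}$ of the symmetric group have parameter $q$, and $s_n$ has parameter $p$.

\begin{theorem}\label{typeB}
For $n\geq5$ and $p,q>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] The Hecke algebra of type $B_n$ has the Schur property.
\item[(ii)] Its positive definite functions are closed under pointwise multiplication.
\item[(iii)] Either $q=1$ and $p\geq1$, or $q>1$ and $p=q^e$ with $e\in\{0,\frac12,1,\frac32,2\}$.
\end{enumerate}
The implications {\rm(iii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)} hold for all $n\geq2$.
\end{theorem}

\begin{proof}
We have seen that (i) implies (ii). The parameters in (iii) form the following six families, with $v\geq1$.
\[
\begin{array}{c|cccccc}
p&v&1&v&v&v^3&v^2\\
q&1&v&v^2&v&v^2&v\\ \hline
G&S_3\wr S_n&O^+_{2n}(2)&SU_{2n}(2)&Sp_{2n}(2)&SU_{2n+1}(2)&O^-_{2n+2}(2)
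\end{array}
\]
For $v=2$ the algebra comes from the group $G$ in the last row. In the first column $B=S_2^n$. In the other columns $B$ is the stabiliser of a maximal flag in the polar space of $G$, cf.\ \cite[Rem.~7.11]{Koe} for the last four. So (iii) implies (i) by Propositions \ref{KreinSchur} and \ref{group} and Theorem \ref{rigid}.

Assume (ii). The element $\sum_{w\in W_J}T_w$ is a positive multiple of a self-adjoint idempotent. So every positive definite $\phi$ satisfies
\begin{equation}\label{cube}
\sum_{w\in W_J}q_w\,\phi(w)^3\geq0 .
\end{equation}
If $\phi$ is a one-dimensional representation, this sum is a value of the Poincar\'e polynomial of $W_J$. For type $B_k$ that polynomial is
\[
\sum_wq_w=(-p;q)_k\prod_{j=1}^k(1+q+\dots+q^{j-1}),
\]
see \cite{Mac}. For the representation $T_{s_n}\mapsto-1$, $T_{s_i}\mapsto q$ we have to replace $(p,q)$ by $(-p^{-2},q)$. This gives
\begin{equation}\label{wallach}
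(p^{-2};q)_k\geq0,\qquad1\leq k\leq n,
\end{equation}
and in particular $p\geq1$. For the representation $T_{s_n}\mapsto p$, $T_{s_i}\mapsto-1$ we have to replace $(p,q)$ by $(p,-q^{-2})$. Then \eqref{cube} for $J=\{s_1\}$ and $J=\{s_{n-1},s_n\}$ gives
\[
1-q^{-2}\geq0,\qquad(1+p)(1-pq^{-2})(1-q^{-2})\geq0 .
\]
So $q\geq1$, and if $q>1$ then $p=q^e$ with $0\leq e\leq2$. Suppose that $2e$ is not an integer, and put $k=\lceil2e\rceil+1\leq5$. The last factor of $(q^{-2e};q)_k$ is negative and the others are positive. This contradicts \eqref{wallach}.
\end{proof}

To translate these results to spherical functions, let $W_J$ be finite and put
\[
P=\Bigl(\sum_{w\in W_J}q_w\Bigr)^{-1}\sum_{w\in W_J}T_w .
\]
Suppose that $P\cH P$ is commutative. Let $\Omega$ be the set of positive definite functions that are constant on double cosets of $W_J$ and restrict to a character of $P\cH P$. These are the positive definite zonal spherical functions. We give $\Omega$ the topology of pointwise convergence.

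\begin{corollary}\label{dual}
If $\cH$ has the Schur property, then for $\phi,\psi\in\Omega$ there is a unique probability measure $\mu_{\phi,\psi}$ on $\Omega$ with
\[
\phi(w)\psi(w)=\int_\Omega\omega(w)\,d\mu_{\phi,\psi}(\omega),\qquad w\in W .
\]
\end{corollary}

\begin{proof}
Let $\mathcal A$ be the enveloping $C^*$-algebra of $\cH$. The element $PA_wP$ depends only on the double coset of $w$. So the positive definite functions that are constant on double cosets and equal to $1$ at the identity are the states of $\mathcal A$ with value $1$ at $P$. These are the states of $P\mathcal AP=C(\Omega)$. The product $\phi\psi$ is such a function, and the Riesz representation theorem gives the measure.
\end{proof}

\begin{corollary}\label{multiplier}
Suppose that $\cH$ has the Schur property, and let $\phi$ be positive definite with $\phi(1)=1$. Then $m_\phi(T_w)=\phi(w)T_w$ extends to a normal unital completely positive map of the Hecke von Neumann algebra $\mathcal N=\lambda(\cH)''$.
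\end{corollary}

\begin{proof}
Write $\phi(w)=\langle\rho_2(A_w)\xi,\xi\rangle$ and take $\rho_1=\lambda$. The form \eqref{form} on $\cH\otimes\cH\otimes\xi$ gives a Hilbert space, with a representation $\pi$ of $\cH$ on the first factor. The map $\mathcal Vb=1\otimes b\otimes\xi$ extends to an isometry, and $\mathcal V^*\pi(h)\mathcal V=\lambda(m_\phi h)$.

A coefficient of $\pi$ between simple tensors has the form $h\mapsto\tau\bigl(b'^*m_\phi(a'^*ha)b\bigr)$, and so vanishes on all but finitely many $T_w$. Hence the positive form attached to any vector in $\cH\otimes\cH\otimes\xi$ equals $h\mapsto\tau(hk)$ for some $k\in\cH$, necessarily with $\lambda(k)\geq0$. The cyclic representation generated by this vector is therefore contained in $\lambda$. Such vectors are dense, so $\pi$ extends to a normal representation of $\mathcal N$. Compression by $\mathcal V$ gives the required map.
\end{proof}

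\begin{remark}
For type $B_n$ and $W_J=S_n$ the set $\Omega$ consists of the $q$-Krawtchouk polynomials $K_f(q^{-d};p,n;q)$, $0\leq f\leq n$, by \cite[Thm.~7.8]{Koe}. For the parameters of Theorem \ref{typeB}(iii), Corollary \ref{dual} says that $K_fK_g$ is a convex combination of the $K_h$. This is dual to the product formula in \cite[Rem.~7.4]{Koe}. The first column of the table above is the Dunkl--Ramirez case, the second is type $D_n$ extended by its diagram automorphism, and the other four are the cases of Stanton listed in \cite[Rem.~7.11]{Koe}. So Theorem \ref{typeB} recovers these cases from a property of the Hecke algebra alone.
\end{remark}

\begin{remark}
Theorem \ref{rigid} and Proposition \ref{local} also apply to unequal parameters $q_s=v^{L(s)}$. For every Coxeter system the Schur property holds either for all $v>1$ or for none. It holds for all $v\geq1$ if each irreducible finite parabolic subalgebra comes from a finite group for some $v>1$, and this value may differ from one subalgebra to another. No temperedness is assumed anywhere. For affine Weyl groups Theorem \ref{main} applies to the coefficients of all unitary representations, spherical or not, including complementary series.
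\end{remark}

\begin{remark}
Two cases are not settled here. By Theorem \ref{rigid}, removing the restriction on $H_3$ from Theorem \ref{main} amounts to checking $\cK\geq0$ for $H_3$ and $H_4$ at a single value $q>1$. We have not made this check. For type $B_n$ with $n\leq4$ the inequalities \eqref{wallach} leave room for the further exponents $(n-1)/2\leq e\leq2$, and we do not claim that condition (iii) of Theorem \ref{typeB} is necessary there.
\end{remark}

\end{document}
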